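\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Ex}[theorem]{Example}
\DeclareMathOperator{\Ue}{U}
\DeclareMathOperator{\Sa}{\mathbf S}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\s}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Duflo's theorem for $\fsl(\infty)$: arbitrary Borel subalgebras and non-simple highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
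\maketitle

\begin{abstract}
Let $\bb$ be any Borel subalgebra of $\fsl(\infty)$, splitting or not. We decide for which characters of $\bb$ there is a highest weight module with nonzero annihilator. We list the primitive ideals of $\Ue(\fsl(\infty))$ that are annihilators of simple $\bb$-highest weight modules, and those that are annihilators of arbitrary $\bb$-highest weight modules. We also prove a Duflo theorem for ideals that need not be prime: for suitable $\bb$, every proper integrable ideal is the annihilator of a quotient of the Verma module of weight zero. We characterize these Borel subalgebras, and none of them is splitting.
\end{abstract}

\section{Introduction}

All vector spaces are complex and all ideals are two-sided. For a finite-dimensional semisimple Lie algebra, Duflo~\cite{Du} realized every primitive ideal of the enveloping algebra as the annihilator of a simple highest weight module. There the choice of Borel subalgebra is immaterial. For $\fsl(\infty)$ it matters.

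Penkov and Petukhov~\cite{PP2} studied the \emph{splitting} Borel subalgebras, which consist of the upper triangular matrices for some linear order on a pair of dual bases. They proved that a simple highest weight module has nonzero annihilator exactly when its weight is almost integral and locally constant. They also proved that every prime integrable ideal is the annihilator of a simple highest weight module for the so-called ideal Borel subalgebras, and that this fails for the other splitting ones. Later they showed that all primitive ideals are integrable~\cite{PP4}, and gave an algorithm for the annihilator of a simple highest weight module~\cite{PP5}. For $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$ see~\cite{PP3,Fa}.

These results assume that the Borel subalgebra is splitting and that the module is simple. We remove both assumptions. A \emph{Borel subalgebra} will be any maximal locally solvable subalgebra. These were described by Dimitrov and Penkov~\cite{DP} and by Dan-Cohen~\cite{DC}. Such a subalgebra need not contain a nonzero semisimple element, its characters need not vanish on nilpotent elements, and its Verma modules may have many simple quotients.

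Our first theorem extends the criterion of~\cite{PP2} to all Borel subalgebras. A new condition appears: the character must have finite rank on nilpotent elements. The second theorem determines, for every Borel subalgebra $\bb$, which primitive ideals are annihilators of simple $\bb$-highest weight modules, and which are annihilators of arbitrary ones. The two answers differ already for the usual upper triangular matrices.

The third theorem drops primeness. For certain $\bb$ the Verma module $M_\bb(0)$ satisfies $\Ann(M_\bb(0)/IM_\bb(0))=I$ for every integrable ideal $I$. This is an analogue of the theorem of Bernstein--Gelfand~\cite{BG} and Joseph~\cite{Jo} on dominant Verma modules. We find all $\bb$ for which every proper integrable ideal is the annihilator of a highest weight module. For the remaining $\bb$ we do not determine which non-prime ideals occur.

The restrictions on annihilators come from a multilinear element that lies in every nonzero ideal, and from a grading operator built from Casimir elements. The constructions use the standard oscillator modules. The use of generic entries and of Zariski closures of weights is taken from~\cite[\S\S4.1, 5, 6.2]{PP2}.

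Section~\ref{Spre} collects background, and Section~\ref{Sstate} states the results. They are proved in Sections~\ref{Scrit}--\ref{Sall}.

\section{Preliminaries}\label{Spre}

\subsection{The Lie algebra $\fsl(\infty)$ and its ideals}\label{SSid}
Let $V,W$ be spaces of countably infinite dimension with a nondegenerate pairing. The Lie algebra $V\otimes W$ acts on $V$ by $(x\otimes y)x'=\pr{x'}{y}x$ and dually on $W$. The trace of $x\otimes y$ is $\pr xy$. For subspaces $X\subset V$, $Y\subset W$, let $\s(X,Y)$ be the Lie algebra of traceless elements of $X\otimes Y$. Thus $\g:=\s(V,W)=\fsl(\infty)$. We call $(X,Y)$ \emph{nondegenerate} if the pairing on $X\times Y$ is. We often use the following fact:
\begin{equation}\label{Erep}
\text{if $K\subset V$ and $\dim Y<\infty$, a linear form on $Y$ vanishing on $Y\cap K^\perp$ is given by a vector of $K$.}
\end{equation}

An ideal $I\subset\Ue(\g)$ is stable under conjugation by finitary linear transformations. Hence it meets all the algebras $\Ue(\s(X,Y))$, with $(X,Y)$ nondegenerate of dimension $n$, in the same ideal $I_n\subset\Ue(\fsl(n))$. The $I_n$ determine $I$. We use them to identify the ideals of $\Ue(\g)$ with those of $\Ue(\s(X,Y))$ for any nondegenerate pair of countably infinite dimension, cf.~\cite[Proposition~6.3]{PP2}. A module is \emph{integrable} if it is a sum of finite-dimensional modules over each $\fsl(n)$. An ideal is \emph{integrable} if it is the annihilator of such a module.

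For a partition $\mu$, let $\ell(\mu)$ be the number of its nonzero parts and $\Sa_\mu$ the Schur functor. The \emph{simple tensor module} $V^{\mu,\nu}$ is the union of the simple $\fsl(n)$-modules with highest weights $(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$. The module $\Sa_\mu V\otimes\Sa_\nu W$ has finite length, its socle is $V^{\mu,\nu}$, and its constituents $V^{\mu',\nu'}$ satisfy $\mu'\subset\mu$, $\nu'\subset\nu$~\cite{PS}. For $r,g\in\Z_{\ge0}$ and partitions $\sigma,\tau$ put
$$I(r,g,\sigma,\tau):=\Ann\bigl(\Sa_\sigma V\otimes\Sa^\cdot(V)^{\otimes r}\otimes\Lambda^\cdot(V)^{\otimes g}\otimes\Sa_\tau W\bigr).$$
We need two facts, which rest on Zhilinskii's classification of coherent local systems.

(P1) The $I(r,g,\sigma,\tau)$ are pairwise distinct and are exactly the nonzero primitive ideals~\cite[Theorem~2.1]{PP4}. Every nonzero integrable ideal is a finite intersection of them~\cite{PP1}. Consequently every integrable ideal, including $0$, is an intersection of ideals $\Ann V^{\mu,\nu}$.

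(P2) The ideal $I(r,g,\sigma,\tau)$ annihilates $V^{\mu,\nu}$ if and only if there are decompositions $r=r'+r''$ and $g=g'+g''$ into nonnegative integers such that
$$\mu_{r'+i}\le\sigma_i+g',\qquad \nu_{r''+i}\le\tau_i+g''\qquad\text{for all }i\ge1,$$
see~\cite[Theorem~5.1, Proposition~5.2]{PP4}. In particular, interchanging $V$ and $W$ interchanges $\sigma$ and $\tau$.

For $\kappa\in\C^n$ let $L(\kappa)$ be the simple $\fsl(n)$-module with highest weight $\kappa$, and put $\kappa^+:=(\kappa_1-1,\dots,\kappa_n-n)$. We use two consequences of Joseph's description of primitive ideals by Robinson--Schensted tableaux, see~\cite[\S\S4.2--4.3]{PP2} and~\cite[Theorem~3.2]{PP5}.

(J1) $\Ann L(\kappa)$ is unchanged if we swap two neighbouring entries of $\kappa^+$ whose difference is not an integer.

(J2) If $n>r$, a primitive ideal containing $I(r,g,\sigma,\tau)_n$ equals $\Ann L(\kappa)$ for some $\kappa$ with $(\kappa_{r+1},\dots,\kappa_n)$ dominant integral. Indeed, its associated variety consists of nilpotent matrices of rank at most $r$~\cite{PP1}. So one of its tableaux has a row of length at least $n-r$, and we read the tableaux row by row with this row last, cf.~\cite[\S4.1]{PP4}.

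\subsection{Borel subalgebras}\label{SSbor}
A subspace $F\subset V$ is \emph{closed} if $F^{\perp\perp}=F$. A \emph{nest} is a maximal chain $\F$ of closed subspaces. It is stable under intersections and under closures of unions. An \emph{interval} is a pair $F'\subsetneq F''$ in $\F$. It is a \emph{jump} if no member lies strictly in between, and then $\dim F''/F'=1$. The jumps form a linearly ordered set $S$, at most countable. Let $\bb_\F$ be the traceless part of
$$\sum_{F\in\F}F\otimes F^\perp+\sum_{(F',F'')\in S}F''\otimes F'^\perp .$$
This Lie algebra is locally solvable and stabilizes $\F$.

By~\cite{DP,DC}, a Borel subalgebra $\bb$ is the traceless part of $\sum G''\otimes G'^\perp$, where $(G',G'')$ runs over the consecutive pairs of a maximal closed generalized flag. In such a flag each $G''$ is closed, and $G'$ is either dense in $G''$ or closed of codimension one. Extend the closed members of the flag to a nest $\F$. Then $\bb\subset\bb_\F$, so $\bb=\bb_\F$.

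\begin{lemma}\label{Lnest}
a) The closed $\bb_\F$-stable subspaces of $V$ are the members of $\F$.

b) If $\mathfrak a\subset\g$ is locally solvable and $\mathcal E$ is a chain of closed $\mathfrak a$-stable subspaces, then $\mathfrak a$ lies in a Borel subalgebra whose nest contains $\mathcal E$. In particular, every $\bb_\F$ is a Borel subalgebra.
\end{lemma}
\begin{proof}
If $F$ is closed, a subspace stable under $F\otimes F^\perp$ either lies in $F$ or contains $F$. With the maximality of nests this gives a). It also gives b), if we take a Borel subalgebra containing the locally solvable algebra $\mathfrak a+\sum_{E\in\mathcal E}E\otimes E^\perp$.
\end{proof}

From now on $\bb=\bb_\F$. Put
$$p:=\sup\{\dim F\mid F\in\F,\ \dim F<\infty\},\qquad q:=\sup\{\codim F\mid F\in\F,\ \codim F<\infty\},$$
$$W^-:=\bigcup_{\dim F=\infty}F^\perp,\qquad V^-:=\bigcup_{\codim F=\infty}F,\qquad \hat p:=\dim W/W^-,\qquad \hat q:=\dim V/V^-.$$
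Then $p\le\hat p$ and $q\le\hat q$, with equalities if $\bb$ is splitting. If $p<\infty$, the member $E$ of dimension $p$ has no immediate successor in $\F$, so $(W^-)^\perp=E$.

We call $\bb$ \emph{wide} if some $F\in\F$ has infinite dimension and infinite codimension. This holds if $p,q$ are both finite or both infinite. If $\bb$ is not wide, then $S$ is infinite. Interchanging $V$ and $W$ interchanges $(p,\hat p)$ and $(q,\hat q)$.

A pair $(e,e^*)$ is \emph{adapted} to an interval $(F',F'')$ if $e\in F''$, $e^*\in F'^\perp$ and $\pr e{e^*}=1$. Let $P$ be a finite subchain of $\F$ containing $0$ and $V$, and call its consecutive intervals \emph{blocks}. There are dual bases of $V,W$ consisting of pairs adapted to blocks. This is Mackey's Gram--Schmidt process~\cite{Ma}. Given finitely many biorthogonal adapted pairs, the projector $\varpi=\sum e\otimes e^*$ preserves $P$, and any nonzero $(1-\varpi)x$ extends to a further adapted pair orthogonal to the given ones. One applies this alternately in $V$ and $W$. The same projection gives a biorthogonal system $(e_s,e_s^*)_{s\in S}$ adapted to the jumps. Put $h_s:=e_s\otimes e_s^*$.

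\subsection{Highest weight modules}\label{SShw}
A \emph{$\bb$-highest weight module of weight $\lambda$} is a nonzero quotient of $M_\bb(\lambda):=\Ue(\g)\otimes_{\Ue(\bb)}\C_\lambda$, where $\lambda$ is a character of $\bb$. We denote its generator by $v$. For $F\in\F$ define the bilinear form $\beta_F(x,y):=\lambda(x\otimes y)$ on $F\times F^\perp$, and put $\rk\lambda:=\sum_F\rk\beta_F$.

\begin{lemma}\label{Lchar}
a) $\lambda(G\otimes F^\perp)=0$ for $G\subsetneq F$ in $\F$.

b) If $|S|\ge2$, then $\beta_F=0$ whenever $F$ is an end of a jump.
\end{lemma}
\begin{proof}
a) Take $x'\in F$, $y'\in G^\perp$ with $\pr{x'}{y'}=1$. Then $x\otimes y=[x\otimes y',x'\otimes y]$ for $x\in G$, $y\in F^\perp$.

b) Let $F$ be an end of the jump $s$, and let $t\ne s$ be another jump. Modulo the subspaces in a), $\operatorname{ad}(h_s-h_t)$ acts on $F\otimes F^\perp$ by one of the scalars $\pm1,\pm2$.
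\end{proof}

Define $f_\lambda\colon S\to\C$, up to an additive constant, by $f_\lambda(s)-f_\lambda(t)=\lambda(h_s-h_t)$. The character $\lambda$ is determined by $f_\lambda$ and the $\beta_F$. Every function on $S$ occurs with all $\beta_F=0$: take the corresponding combination of the eigenvalues of $\bb$ on the jumps. As in~\cite{PP2}, a function on an ordered set is \emph{almost integral} if its values outside some finite set are congruent modulo $\Z$. It is \emph{locally constant} if the set is a finite union of order-convex subsets on which it is constant.

Let $c$ be a function on the blocks of a finite subchain $P$. Order dual bases adapted to $P$ block by block, arbitrarily within each block. Let $L_P(c)$ be the simple highest weight module of weight $c$ for the resulting splitting Borel subalgebra. It is a quotient of the module induced from a character of the stabilizer of $P$. Hence it is also a simple $\bb$-highest weight module, with all $\beta_F=0$ and with $f_\lambda$ given by $c$. By~\cite[Theorem~3.1]{PP2}, its annihilator is nonzero exactly when the values of $c$ on the infinite-dimensional blocks are congruent modulo $\Z$.

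\subsection{Oscillator modules}\label{SSosc}
The Weyl algebra is generated by $V\oplus W$, with $[y,x]=\pr xy$ and $[V,V]=[W,W]=0$. It receives a homomorphism $x\otimes y\mapsto xy$ from $\Ue(\g)$. As the Weyl algebra is simple, each of its nonzero modules has annihilator $\Ann\Sa^\cdot(V)=I(1,0,\emptyset,\emptyset)$ in $\Ue(\g)$. The annihilator of a tensor product depends only on the annihilators of the factors. Therefore
\begin{equation}\label{Eten}
\text{if $I(r,g,\sigma,\tau)$ kills $N$, then $I(r+1,g,\sigma,\tau)$ kills the tensor product of $N$ with any Weyl module.}
\end{equation}
We use the generators of the following nonzero cyclic Weyl modules.

(O1) For $F\in\F$, the vector $\phi_F$ is killed by $F$ and $F^\perp$. It is an eigenvector of the stabilizer of $F$, with weight $-1$ below $F$ and $0$ above $F$.

(O2) For a jump $s=(F',F'')$ and $z\in\C$, the vector $\phi_{s,z}$ is killed by $F'$, $F''^\perp$ and $e_se_s^*-z$. It is an eigenvector of the stabilizer of $F'$ and $F''$, with weight $-1$ below $s$, $z$ at $s$, and $0$ above $s$.

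(O3) Let $a\in F^*$ vanish on all $G\subsetneq F$, and let $b\in(F^\perp)^*$ vanish on all $G^\perp$ with $G\supsetneq F$, where $G\in\F$. The vector $\phi_{F,a,b}$ is an eigenvector of $F$ and $F^\perp$ with eigenvalues $a$ and $b$. The space $G\otimes G^\perp$ kills it for $G\ne F$ and acts by $a\otimes b$ for $G=F$. If $F$ is not an end of a jump, the $h_s$ act on it as on $\phi_F$.

\section{Statements of Main Results}\label{Sstate}

Throughout, $\bb$ is an arbitrary Borel subalgebra of $\g=\fsl(\infty)$.

\begin{theorem}\label{T1}
The following conditions on a character $\lambda$ of $\bb$ are equivalent:

a) some $\bb$-highest weight module of weight $\lambda$ has nonzero annihilator;

b) some simple $\bb$-highest weight module of weight $\lambda$ has nonzero annihilator;

c) $\rk\lambda<\infty$, and $f_\lambda$ is almost integral and locally constant.
\end{theorem}

\begin{theorem}\label{T2}
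The zero ideal is the annihilator of a simple $\bb$-highest weight module. Let $I=I(r,g,\sigma,\tau)$.

a) $I$ is the annihilator of a simple $\bb$-highest weight module if and only if
$$\ell(\sigma)\le p,\qquad \ell(\tau)\le q,\qquad\text{and either $\bb$ is wide or $g=0$.}$$

b) $I$ is the annihilator of some $\bb$-highest weight module if and only if
$$\ell(\sigma)\le\hat p,\qquad \ell(\tau)\le\hat q,\qquad\text{and $\bb$ is wide, or $\hat p=\hat q=\infty$, or $g\le r$.}$$
\end{theorem}

\begin{corollary}
Every primitive ideal is the annihilator of a simple $\bb$-highest weight module if and only if $p=q=\infty$. Every primitive ideal is the annihilator of some $\bb$-highest weight module if and only if $\hat p=\hat q=\infty$.
\end{corollary}

\begin{theorem}\label{T3}
The following conditions are equivalent:

a) every proper integrable ideal of $\Ue(\g)$ is the annihilator of a $\bb$-highest weight module;

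b) $\Ann\bigl(M_\bb(0)/IM_\bb(0)\bigr)=I$ for every integrable ideal $I$;

c) $\hat p=\hat q=\infty$, and $\bb$ acts by zero on every $\bb$-stable line in $V$ and in $W$.

\noindent Such Borel subalgebras exist, and none of them is splitting.
\end{theorem}

For splitting $\bb$ we have $\rk\lambda=0$, and Theorem~\ref{T1} is~\cite[Theorem~3.1]{PP2}. The splitting $\bb$ with $p=q=\infty$ are the ideal Borel subalgebras, so Theorem~\ref{T2}a) extends~\cite[Theorem~3.2]{PP2} and sharpens~\cite[Proposition~3.3]{PP2}.

\begin{Ex}
For the splitting Borel subalgebra given by the order $\Z_{>0}$ we have $p=\infty$ and $\hat q=0$, and $\bb$ is not wide. The nonzero annihilators of simple highest weight modules are the $I(r,0,\sigma,\emptyset)$. Non-simple modules add precisely the primitive ideals $I(r,g,\sigma,\emptyset)$ with $1\le g\le r$.
\end{Ex}

\begin{Ex}\label{Ejf}
The following is a variant of an example in~\cite{DP}. Fix $1\le m\le\infty$, and let $i,j$ run over a countable set with $m$ elements. Let $V$ have the basis $x_{a,i}$, $a\in\mathbb Q\cap(0,1]$, and let $W$ have the basis $y_{b,j}$, $b\in\mathbb Q\cap[0,1)$. Put $\pr{x_{a,i}}{y_{b,j}}=\delta_{ij}$ for $a>b$, and $0$ otherwise.

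For real $t\in[0,1]$ the space $F_t=\operatorname{span}\{x_{a,i}\mid a\le t\}$ is closed, with $F_t^\perp=\operatorname{span}\{y_{b,j}\mid b\ge t\}$. Each $F_t$ is the closure of the union of the smaller ones (for $t>0$) and the intersection of the larger ones (for $t<1$). Thus the $F_t$ form a nest without jumps. Here $p=q=0$ and $\hat p=\hat q=m$. For $m=\infty$, condition c) of Theorem~\ref{T3} holds.
\end{Ex}

\section{Proof of Theorem~\ref{T1}}\label{Scrit}

Conditions a) and b) are equivalent because a cyclic module has a simple quotient. The proof that a) implies c) starts from the following lemma.

\subsection{A multilinear element of an ideal}
\begin{lemma}\label{Lid}
Let $I$ be a nonzero proper ideal. There are $k\ge1$ and scalars $c_\pi$, indexed by the permutations of $\{1,\dots,k\}$, with $c_{\rm id}=1$, such that
\begin{equation}\label{Eid}
\sum_\pi c_\pi\prod_{i=1}^k(x_{\pi(i)}\otimes y_i)\in I
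\end{equation}
for all linearly independent $x_1,\dots,x_k\in V$ and linearly independent $y_1,\dots,y_k\in W$ with $\pr{x_i}{y_j}=0$ for all $i,j$. The factors in~\eqref{Eid} commute.
\end{lemma}
\begin{proof}
Take $0\ne u\in I_n$ of degree $k$, written in terms of a biorthogonal system $(e_i,e_i^*)_{i\le n}$. Take two more systems $(a_i,a_i^*)$ and $(b_i,b_i^*)$ such that the three are mutually orthogonal. For all $t,t'\in\C$ the system $(e_i+ta_i,\,e_i^*+t'b_i^*)$ is biorthogonal, so the corresponding copy of $u$ lies in $I$. Its coefficient of $(tt')^k$ is the symbol of $u$ evaluated at the commuting elements $a_i\otimes b_j^*$.

Thus $I\cap\Sa^k(X\otimes Y)\ne0$ for some mutually orthogonal finite-dimensional $X,Y$, which we may take of dimension at least $k$. This intersection is $GL(X)\times GL(Y)$-stable, so by polarization it contains a nonzero multilinear element. After renumbering and scaling it has the form~\eqref{Eid}. Finally, any two systems $(x_i,y_i)$ as in the statement are conjugate.
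\end{proof}

\subsection{Proof that a) implies c)}
Let $I\ne0$ be the annihilator of $\Ue(\g)v$, and suppose $\rk\lambda=\infty$. By Lemma~\ref{Lchar}, the ends of jumps contribute at most $2$ to $\rk\lambda$. So we can choose $F_1,\dots,F_k\in\F$, not ends of jumps and not necessarily distinct, and $x_i\in F_i$, $y_i\in F_i^\perp$, such that $\lambda(x_i\otimes y_j)=\delta_{ij}$ whenever $F_i=F_j$. By Lemma~\ref{Lchar}a) the $x_i$ are linearly independent, and so are the $y_i$. The union of the members $G\subsetneq F_i$ is dense in $F_i$. By~\eqref{Erep} we can alter $x_i$ by a vector of this union so that it becomes orthogonal to all $y_j$. The preceding properties are preserved.

Apply~\eqref{Eid} to $v$. If $F_{\pi(i)}\subsetneq F_i$ for some $i$, the corresponding factor kills $v$. Otherwise $F_{\pi(i)}=F_i$ for all $i$, and the product kills $v$ unless $\pi={\rm id}$. Hence $v=0$, which is absurd. So $\rk\lambda<\infty$.

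The conditions on $f_\lambda$ are vacuous if $S$ is finite. If $S$ is infinite, the pairs $(e_s,e_s^*)$ define a copy of $\fsl(\infty)$. By Lemma~\ref{Lchar}, $v$ is a highest weight vector of weight $f_\lambda$ for its splitting Borel subalgebra given by the order of $S$. The corresponding simple module is killed by $I$, so~\cite[Theorem~3.1]{PP2} applies.\qed

\subsection{Proof that c) implies a)}
Write each $\beta_F$ as a sum of $\rk\beta_F$ forms $a\otimes b$ as in (O3). Let $\phi$ be the tensor product of all the corresponding vectors $\phi_{F,a,b}$. It is a $\bb$-eigenvector with the same forms $\beta_F$ as $\lambda$. Here we use Lemma~\ref{Lchar}b) if $|S|\ge2$, and $\bb=\sum F\otimes F^\perp$ if $|S|\le1$. Its function $f_\phi$ on $S$ can be taken integer-valued and locally constant.

So $f':=f_\lambda-f_\phi$ is almost integral and locally constant. Choose a finite subchain $P$ such that $f'$ is constant on the jumps in each block, and each of the finitely many jumps at which integrality fails is a block. Extend $f'$ to a function $c$ on the blocks whose values on the infinite-dimensional blocks are congruent modulo $\Z$. Then $L_P(c)$ has nonzero annihilator. The tensor product of its generator with $\phi$ has weight $\lambda$. By (P1) and~\eqref{Eten} it generates a module with nonzero annihilator.\qed

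\section{Proof of Theorem~\ref{T2}: necessity}\label{Snec}

In this section $M=\Ue(\g)v$ is a $\bb$-highest weight module of weight $\lambda$ with annihilator $I=I(r,g,\sigma,\tau)$. By the symmetry between $V$ and $W$, the conditions of Theorem~\ref{T2} follow from three propositions.

\begin{proposition}\label{Pany} We have $\ell(\sigma)\le\hat p$.\end{proposition}
\begin{proposition}\label{Psim} If $M$ is simple, then $\ell(\sigma)\le p$. If in addition $\bb$ is not wide, then $g=0$.\end{proposition}
\begin{proposition}\label{Pnw} If $\bb$ is not wide and $\hat q<\infty$, then $g\le r$.\end{proposition}

\subsection{Bounded ideals}
For $0\le m,n\le\infty$, call an ideal \emph{$(m,n)$-bounded} if it is an intersection of ideals $\Ann V^{\mu,\nu}$ with $\ell(\mu)\le m$ and $\ell(\nu)\le n$.

\begin{lemma}\label{Lbd}
a) If $I$ is $(m,\infty)$-bounded, then $\ell(\sigma)\le m$. If $I$ is $(m,n)$-bounded with $m,n<\infty$, then $g=0$.

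b) Suppose that the pairing has infinite rank on $V'\times W'$, and that a module $N$ is generated by a vector killed by $\s(V',W')$. Let $(X,Y)$ be an infinite-dimensional nondegenerate pair inside $(V',W')$. Then $N$ is integrable over $\s(X,Y)$, and it is a union of $\s(X,Y)$-modules of finite length whose constituents $V^{\mu,\nu}$ satisfy $\ell(\mu)\le\codim W'$, $\ell(\nu)\le\codim V'$. The ideal $\Ann N$ is the intersection of the annihilators of these constituents.
\end{lemma}
\begin{proof}
a) Let $\sigma^\circ$ consist of the first $m$ parts of $\sigma$. By (P2), the ideals $I$ and $I^\circ:=I(r,g,\sigma^\circ,\tau)$ kill the same $V^{\mu,\nu}$ with $\ell(\mu)\le m$. So $I^\circ\subset I$. The inclusion $I\subset I^\circ$ always holds, by (P1) and (P2). Hence $\sigma=\sigma^\circ$.

In the second case $I(m+n,0,\emptyset,\emptyset)\subset I$. If $g>0$, then $I$ kills every $\Lambda^jV$, whereas $I(m+n,0,\emptyset,\emptyset)$ does not.

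b) Over $\s(X,Y)$, the module $N$ is a quotient of $\Ue(\g)/\Ue(\g)\s(V',W')$ with the adjoint action. The latter is integrable, and its associated graded module is $\Sa^\cdot(\g/\s(V',W'))$. The modules $V/X$ and $W/Y$ are trivial. So $\g/\s(V',W')$ has a finite filtration whose factors are $\codim W'$ copies of $X$, $\codim V'$ copies of $Y$, and trivial modules. The claim on constituents follows from the Pieri rule and~\cite{PS}. The last claim holds because $N$ is semisimple over each $\fsl(n)\subset\s(X,Y)$.
\end{proof}

\subsection{Proof of Proposition~\ref{Pany}}
For an interval $J=(F',F'')$ put $\s_J:=\s(F'',F'^\perp)$. Let $k$ be as in Lemma~\ref{Lid}.

\begin{lemma}\label{Lprod}
Let $J_1,\dots,J_k$ be non-overlapping intervals such that $\beta_F=0$ at all their ends. Then $z_1\cdots z_kv=0$ for all $z_i\in\s_{J_i}$.
\end{lemma}
\begin{proof}
Let $M^0$ be the space of vectors killed by $F\otimes F^\perp$ for all these ends $F$. It contains $v$. Write $J_i=(F_i',F_i'')$. The algebra $\s_{J_i}$ stabilizes all the ends, so it preserves $M^0$. It acts there through $\fsl(F_i''/F_i',\,F_i'^\perp/F_i''^\perp)$, and the actions for different $i$ commute.

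We may therefore assume that $J_1<\dots<J_k$ and that $z_i=x_i\otimes y_i$, where $x_i\in F_i''\setminus F_i'$, $y_i\in F_i'^\perp\setminus F_i''^\perp$ and $\pr{x_i}{y_i}=0$. For $j>i$ we have $\pr{x_i}{y_j}=0$. The $y_j$ with $j<i$ are independent modulo $F_i'^\perp$. So by~\eqref{Erep} we may alter $x_i$ by a vector of $F_i'$ to make it orthogonal to them as well.

If $\pi\ne{\rm id}$, then $\pi(i)<i$ for some $i$, and $x_{\pi(i)}\otimes y_i\in F_i'\otimes F_i'^\perp$ kills $v$. Thus~\eqref{Eid} gives the claim.
\end{proof}

\begin{lemma}\label{Lfil}
Let $p<\infty$, and let $E\in\F$ have dimension $p$. There are submodules $M=M_0\supset\dots\supset M_k=0$ such that each $M_j$, $j<k$, is generated by vectors $w$ with the following properties:

(i) $\s(G,W^-)w\subset M_{j+1}$ for some infinite-dimensional $G\in\F$, depending on $w$;

(ii) $(x\otimes y)w=\beta_E(x,y)w$ for $x\in E$, $y\in E^\perp$.
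\end{lemma}
\begin{proof}
We have $\rk\lambda<\infty$, and $E$ has no immediate successor. So there is $G_0\supsetneq E$ with $\beta_F=0$ for $E\subsetneq F\subset G_0$. Consider only intervals whose ends lie in this range. Let $M_j$ be generated by the vectors $w=z_j\cdots z_1v$, where $z_i\in\s_{J_i}$ and $J_1>\dots>J_j$ do not overlap. Then $M_k=0$ by Lemma~\ref{Lprod}.

Let $G$ be the lower end of $J_j$, or $G=G_0$ if $j=0$. The algebra $\s(G,W^-)$ is the union of the $\s_{(F,G)}$ with $E\subsetneq F\subsetneq G$. This gives (i). For (ii), note that $[\s_{J_i},E\otimes E^\perp]\subset E\otimes W^-$. The space $E\otimes W^-$ is normalized by each $\s_{J_i}$, and it kills $v$ by Lemma~\ref{Lchar}a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pany}]
We may assume $\hat p<\infty$. The pairing on $G\times W^-$ has left kernel $E$, so it has infinite rank. By Lemmas~\ref{Lfil} and~\ref{Lbd}b), each $\Ann(M_j/M_{j+1})$ is $(\hat p,\infty)$-bounded. These ideals contain $I$, and their product lies in $I$. Since $I$ is prime, it equals one of them. Now apply Lemma~\ref{Lbd}a).
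\end{proof}

\subsection{Proof of Proposition~\ref{Psim}}
Let $M$ be simple and $p<\infty$. The last nonzero term in Lemma~\ref{Lfil} provides $w\ne0$ that satisfies (ii) and is killed by $\s(G,W^-)$. Let $W'\subset E^\perp$ be the right kernel of $\beta_E$. It contains $W^-$.

\begin{lemma}\label{Lcas}
The vector $w$ is killed by $\s(G,W')$.
\end{lemma}
\begin{proof}
The algebra $\s(G,W')$ is spanned by the elements $x\otimes b$ with $x\in G$, $b\in W'$, $\pr xb=0$. Suppose that $(x\otimes b)w\ne0$. Then $w=u(x\otimes b)w$ for some $u\in\Ue(\g)$. Choose $Y_E\subset W$ dual to $E$. Since $E\otimes W'$ kills $w$, we may assume $x\in Y_E^\perp$.

The pair $(Y_E^\perp,W^-)$ is nondegenerate. Choose inside it a finite-dimensional nondegenerate pair $(X,Y)$, and choose a finite-dimensional $B\subset E^\perp$ with $B\cap W^-=0$, so that $x\in X$, $b\in B+Y$ and
$$u\in\Ue(\mathfrak k),\qquad \mathfrak k:=\s(E\oplus X,\;Y_E\oplus B\oplus Y).$$
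After projecting $B$ along $Y$, we may assume $B\perp X$. The component of $b$ in $Y$ is then orthogonal to $x$. Dropping it does not change $(x\otimes b)w$, so we may assume $b\in B\cap W'$.

Since $G^\perp\subset W^-$, fact~\eqref{Erep} gives $X_B\subset G$ dual to $B$ and orthogonal to $Y_E\oplus Y$. Let $(e_i,e_i^*)_{i\in\mathsf L}$ be dual bases of $(E\oplus X_B,\,Y_E\oplus B)$, and let $(e_i,e_i^*)_{i\in\mathsf R}$ be dual bases of $(X,Y)$. Together they form a biorthogonal system. Extend it by one more pair $e_0\in G$, $e_0^*\in W^-$. Put $e_{ij}:=e_i\otimes e_j^*$ and
$$D:=\sum_{i\in\mathsf L}e_{0i}e_{i0}+\sum_{i\in\mathsf R}e_{i0}e_{0i}=\sum_{i\in\mathsf L\cup\mathsf R}e_{i0}e_{0i}-\sum_{i\in\mathsf L}(e_{ii}-e_{00}).$$
In the first expression every right-hand factor lies in $\s(G,W^-)$, so $Dw=0$. In the second expression the first sum commutes with all $e_{ij}$, $i,j\ne0$. Hence $\operatorname{ad}D$ grades $\mathfrak k$, with $X\otimes(Y_E\oplus B)$ in degree $1$, $E\otimes Y$ in degree $-1$, and the remaining summands in degree $0$.

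Comparing eigenvalues of $D$ in $w=u(x\otimes b)w$, we may replace $u$ by its component of degree $-1$. By the Poincar\'e--Birkhoff--Witt theorem this component lies in $\Ue(\mathfrak k)(E\otimes Y)$. But for $e\in E$, $y\in Y$ we have
$$(e\otimes y)(x\otimes b)w=\pr xy(e\otimes b)w+(x\otimes b)(e\otimes y)w=0.$$
So $w=0$, a contradiction.
\end{proof}

If $\beta_E=0$, then $\codim W'=p$, and Lemma~\ref{Lbd} gives $\ell(\sigma)\le p$.

Let $\beta_E\ne0$. By Lemma~\ref{Lchar} there is exactly one jump, $E=\C e$ is a line, and $\codim W'=2$. Apply Lemma~\ref{Lbd}b) with a pair inside $(G,W^-)$. Let $V^{\mu,\nu}$ be a constituent of $M$, so that $\ell(\mu)\le2$. Take a finite-dimensional nondegenerate subpair with dual bases $(x_i,y_i)_{i\le n}$, where $n$ is large. Then $M$ contains an $\fsl(n)$-highest weight vector $m$ of weight $(\mu,0,\dots,0,-\nu)$.

Choose $b\in E^\perp$ with $\beta_E(e,b)=1$. After altering it by an element of $W^-$, it is orthogonal to all $x_i$. The elements $e\otimes y_1$, $x_1\otimes b$, $e\otimes b$ span a Heisenberg algebra, and
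$$(e\otimes y_1)^j(x_1\otimes b)^jw=j!\,w.$$
The vectors killed by a power of $x_1\otimes b$ form a submodule, and it does not contain $w$. So $x_1\otimes b$ is injective on $M$. Therefore $(x_1\otimes b)^jm$ is a nonzero highest weight vector of weight $(\mu^j,0,\dots,0,-\nu)$, where $\mu^j=(\mu_1+j,\mu_2)$.

It follows that $I$ kills $V^{\mu^j,\nu}$ for all $j$. For large $j$, condition (P2) forces $r'\ge1$, and then it remains true with $\sigma$ replaced by $(\sigma_1)$. Hence $I(r,g,(\sigma_1),\tau)$ kills every constituent $V^{\mu,\nu}$, so it lies in $I$. As in Lemma~\ref{Lbd}a), we get $\ell(\sigma)\le1=p$.

Finally, let $\bb$ be not wide. By symmetry we may assume $p<\infty=q$. Then $S$ is infinite, so $\beta_E=0$, and $G$ has finite codimension. By Lemmas~\ref{Lcas} and~\ref{Lbd}, $I$ is $(p,\codim G)$-bounded and $g=0$.\qed

\subsection{Proof of Proposition~\ref{Pnw}}
Here $p=\infty$, and $V^-$ is the union of the members $F_m$ of finite dimension $m$. Write $V=V^-\oplus A$, where $\dim A=n:=\hat q$. Number the jumps below $V^-$ by $1,2,\dots$. By Theorem~\ref{T1} we may normalize $f_\lambda$ so that $f_\lambda(i)=0$ for $i>i_0$. Put $d:=i_0+n$ and $I':=I(2d+r,r,\emptyset,\emptyset)$.

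Apply Lemma~\ref{Lfil} with $V$ and $W$ interchanged. Each $M_j/M_{j+1}$ is a sum of modules $N=\Ue(\g)\bar w$, where $\bar w$ is the image of some $w\in M_j$ and is killed by $\s(V^-,G^\perp)$ for a finite-dimensional $G$. It suffices to prove that $I'$ kills every such $N$. Indeed, then $(I')^k\subset I$, so $I'\subset I$. Applying (P2) to $V^{\mu,\emptyset}$, where $\mu$ has many parts equal to $g$, we get $g\le r$.

Fix a finite-dimensional nondegenerate pair $(X_0,Y_0)$ inside $(V^-,G^\perp)$. The module $N$ is semisimple over $\s_0:=\s(X_0,Y_0)$. Let $(X,Y)$ be a nondegenerate pair containing $(X_0,Y_0)$, with $X=F_m\oplus A$ for a large $m$ and with $w\in\Ue(\s(X,Y))v$. The modules $N':=\Ue(\s(X,Y))\bar w$ exhaust $N$. Let $Q$ be a primitive ideal of $\Ue(\s(X,Y))$ containing $\Ann N'$. We claim that $I'\cap\Ue(\s_0)\subset Q$.

By (J2), $Q=\Ann L(\kappa)$ with $\kappa':=(\kappa_{r+1},\dots,\kappa_{m+n})$ dominant integral. The vector $v$ is killed by the nilradical of the stabilizer of $F_1\subset\dots\subset F_m\subset X$. So the centre of $\Ue(\s(X,Y))$ acts on $v$ through the Harish-Chandra homomorphism to the centre of the enveloping algebra of the Levi subalgebra. The latter centre is finite over the former. Thus, after adding a constant, $\kappa^+$ is a permutation of $f_\lambda(1)-1,\dots,f_\lambda(m)-m$ and $n$ further numbers. In particular it consists of the $m-i_0$ consecutive integers $-i_0-1,\dots,-m$ and $d$ further numbers.

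The last $t:=m+n-r$ entries of $\kappa^+$ are strictly decreasing. At most $d$ of them lie outside this segment of integers, and they miss at most $r$ of its elements. Therefore
$$\kappa'_{d+1}-\kappa'_{t-d}\le r.$$
So $L(\kappa')$ is a constituent of $\Sa^\cdot(\C^t)^{\otimes d}\otimes\Lambda^\cdot(\C^t)^{\otimes r}\otimes\Sa^\cdot(\C^{t*})^{\otimes d}$, and it is killed by $I(2d,r,\emptyset,\emptyset)_t$. The module $L(\kappa)$ is a quotient of a parabolic Verma module whose restriction to $\fsl(t)$ is a sum of copies of $\Sa^\cdot(\C^t)^{\otimes r}\otimes L(\kappa')$. Hence $I'_t$ kills $L(\kappa)$. As $t\ge\dim X_0$, the claim follows by conjugation.

The intersection of all such $Q$ is nilpotent modulo $\Ann N'$. So the ideal $I'\cap\Ue(\s_0)$ acts nilpotently on the semisimple $\s_0$-module $N'$, and hence by zero. Since $\dim X_0$ is arbitrary, $I'$ kills $N$.\qed

\section{Proof of Theorem~\ref{T2}: sufficiency}\label{Ssuf}

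First consider the zero ideal. If $S$ is infinite, take $\lambda$ with $f_\lambda$ injective. By Theorem~\ref{T1}, every simple quotient of $M_\bb(\lambda)$ has zero annihilator. If $S$ is finite, then $\bb$ is wide. Take $L_P(c)$ with two infinite-dimensional blocks whose values are not congruent modulo $\Z$.

Now fix $I=I(r,g,\sigma,\tau)$. We prove three propositions.

\begin{proposition}\label{Pex}
If the conditions of Theorem~\ref{T2}a) hold, then $I=\Ann L_P(c)$ for some $P$ and $c$.
\end{proposition}
\begin{proposition}\label{Pexnw}
If $\bb$ is not wide, $\ell(\sigma)\le p$, $\ell(\tau)\le q$ and $g\le r$, then $I$ is the annihilator of a $\bb$-highest weight module.
\end{proposition}
\begin{proposition}\label{Pext}
There are a nondegenerate pair $(\bar V,\bar W)$ of countable dimension containing $(V,W)$ and a Borel subalgebra $\bar\bb\supset\bb$ of $\bar\g:=\s(\bar V,\bar W)$ such that:

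a) $p(\bar\bb)\ge\hat p$, $q(\bar\bb)\ge\hat q$, and $\bar\bb$ is wide if $\bb$ is;

b) if $v$ is a $\bar\bb$-eigenvector in a $\bar\g$-module, then $\Ue(\g)v$ and $\Ue(\bar\g)v$ have the same annihilator, under the identification of Section~\ref{SSid}.
\end{proposition}

These complete the proof of Theorem~\ref{T2}. Part a) is Proposition~\ref{Pex}. Under the conditions of part b), either $\bar\bb$ is wide or $g\le r$. So Proposition~\ref{Pex} or~\ref{Pexnw} gives a $\bar\bb$-highest weight module with annihilator $I$, and we apply Proposition~\ref{Pext}b).

\subsection{Two lemmas}
Let
$$\kappa^n:=(\sigma_1+g,\dots,\sigma_{\ell(\sigma)}+g,\underbrace{g,\dots,g}_n,\underbrace{0,\dots,0}_n,-\tau_{\ell(\tau)},\dots,-\tau_1).$$

\begin{lemma}\label{Ltest}
Let $K$ be an ideal. Suppose that for each $n$ it kills some $L(\kappa)$ such that $\kappa^+$, up to an additive constant, is a shuffle of $(\kappa^n)^+$ with $r$ non-integers. Then $K\subset I$.
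\end{lemma}
\begin{proof}
By (J1) we may move the non-integers to the front. Let $t$ be the length of $\kappa^n$. Then $L(\kappa)$ is parabolically induced~\cite[Proposition~2.2]{PP2}, and its restriction to $\fsl(t)$ is a sum of copies of $\Sa^\cdot(\C^t)^{\otimes r}\otimes L(\kappa^n)$.

The highest weights $\theta$ of the $\mathfrak{gl}(m)$-constituents of $\Sa_\sigma V\otimes\Lambda^\cdot(V)^{\otimes g}\otimes\Sa_\tau W$ satisfy $-\tau_{m+1-i}\le\theta_i\le\sigma_i+g$. By the Gelfand--Tsetlin rule, all these constituents occur in $L(\kappa^n)$ for $n\ge m$. So $K_m\subset I_m$ for every $m$.
\end{proof}

\begin{lemma}\label{Ldet}
Let $v$ be a highest weight vector of weight $f$ for the splitting Borel subalgebra given by ordered dual bases $(e_i,e_i^*)$. Let $\Gamma'\prec\Gamma''$ be finite sets of indices of equal size. Put $\Delta:=\det(e_j\otimes e_i^*)_{j\in\Gamma'',\,i\in\Gamma'}$, and assume $\Delta^kv\ne0$ for all $k$. Let $\Phi$ consist of $\Gamma''$ and finitely many indices lying before $\Gamma'$ or after $\Gamma''$. Then $\Ann\Ue(\g)v$ kills $L(f|_\Phi+z\mathbf 1_{\Gamma''})$ for every $z\in\C$.
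\end{lemma}
\begin{proof}
Take $a\prec b$ in $\Phi$. The element $e_a\otimes e_b^*$ commutes with $\Delta$ unless $b\in\Gamma''$ and $a$ precedes $\Gamma'$. In that case its commutators with the entries of $\Delta$ are multiples of the $e_a\otimes e_i^*$, $i\in\Gamma'$. These commute with the entries and kill $v$. So $\Delta^kv$ is a highest weight vector of weight $f|_\Phi+k\mathbf 1_{\Gamma''}$ for the subalgebra attached to $\Phi$. This proves the claim for $z\in\Z_{\ge0}$.

The set of $\kappa$ such that a given ideal kills $L(\kappa)$ is the zero set of the Harish-Chandra projection of that ideal. It is Zariski closed, so the claim holds for all $z$.
\end{proof}

We shall use the following observation. Suppose that $|\Gamma'|=|\Gamma''|=m$, with $\Gamma'$ below $F$ and $\Gamma''$ above $F$. On the $m$-th tensor power of the Weyl module generated by $\phi_F$, the element $\Delta$ acts as a product of two determinants in independent creation operators. Hence
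\begin{equation}\label{Edet}\Delta^k\phi_F^{\otimes m}\ne0\quad\text{for all }k.\end{equation}

\subsection{Proof of Proposition~\ref{Pex}}
Let $c_0$ take the values $\sigma_i+g$ on the first $\ell(\sigma)$ jumps and $-\tau_j$ on the $j$-th jump from the top, $j\le\ell(\tau)$. In between, let it equal $g$ below $G$ and $0$ above $G$. Here $G\in\F$ has infinite dimension and codimension, and is not needed if $g=0$. The subchain $P$ will contain all members of $\F$ that we name. The module $L_P(c_0)$ is a union of Cartan products of $\Sa_\sigma\C^t$, of $g$ exterior powers, and of $\Sa_\tau\C^{t*}$. So it is killed by $I(0,g,\sigma,\tau)$.

\emph{Case 1: $S$ is infinite.} Choose $r$ further jumps $s_1,\dots,s_r$ and a non-integer $z$. Let $c$ be the sum of $c_0$ and the weights of the vectors $\phi_{s_j,z}$. Then $L_P(c)$ is a subquotient of the tensor product of $L_P(c_0)$ with $r$ Weyl modules. By~\eqref{Eten}, $I$ kills it.

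Let $\Phi$ consist of the $s_j$ and of further indices on which $c_0$ restricts to $\kappa^n$. The $i$-th of these further indices contributes $\kappa^n_i-i-r$ to $(c|_\Phi)^+$. Indeed, each later $s_j$ lowers its weight by one, and each earlier $s_j$ raises its position by one. The $s_j$ contribute non-integers. Since $\Ann L_P(c)$ kills $L(c|_\Phi)$, Lemma~\ref{Ltest} gives $\Ann L_P(c)\subset I$.

\emph{Case 2: $S$ is finite.} Some interval contains no jump. Choose $G\subsetneq F$ strictly inside it, and let $c$ be the sum of $c_0$ and the weight of $\phi_F^{\otimes r}$. Again $I$ kills $L_P(c)$.

Order the bases so that the block below $F$ has $r$ last indices, forming $\Gamma'$, and the block above $F$ has $r$ first indices, forming $\Gamma''$. Over the subalgebra $\fsl(2r)$ attached to $\Gamma'\cup\Gamma''$, the vector $\phi_F^{\otimes r}$ generates a unitarizable, hence simple, highest weight module~\cite{KV}. This module is a quotient of the one generated by $v\in L_P(c)$. So $\Delta^kv\ne0$ by~\eqref{Edet}.

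Let $\Phi$ consist of $\Gamma''$ and of indices on which $c_0$ restricts to $\kappa^n$. Take the first $\ell(\sigma)+n$ of these below $G$ and the others after $\Gamma''$. The $i$-th of them contributes $\kappa^n_i-i-r$ to $(c|_\Phi+z\mathbf 1_{\Gamma''})^+$. Lemma~\ref{Ldet} with $z\notin\Z$ and Lemma~\ref{Ltest} give $\Ann L_P(c)\subset I$.\qed

\subsection{Proof of Proposition~\ref{Pexnw}}
By symmetry assume $p=\infty$. Let $F_m\in\F$ have dimension $m$. Apply Case 1 to $I(r-g,0,\sigma,\tau)$, choosing the $s_j$ among the initial jumps. We obtain a highest weight vector $v'$ of weight $c$. For large $m$ let $\omega_m$ span $\Lambda^mF_m\subset\Lambda^\cdot(V)$, and put
$$v_m:=v'\otimes\omega_m^{\otimes g}\otimes\phi_{F_m}^{\otimes g}.$$
The weights of $\omega_m$ and $\phi_{F_m}$ cancel, so all $v_m$ are $\bb$-eigenvectors of the same weight. The vector $(v_m)_m$ in the product of the modules $\Ue(\g)v_m$ therefore generates a $\bb$-highest weight module $M$. It is killed by $I$, and it maps onto each $\Ue(\g)v_m$.

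Given $n$, take $m$ large and use bases adapted also to $F_1,\dots,F_{m+g}$. Put $\Gamma':=\{m-g+1,\dots,m\}$ and $\Gamma'':=\{m+1,\dots,m+g\}$. The entries of $\Delta$ kill $v'$, because these indices lie in one block of the subchain defining $v'$. The component of $\Delta^kv_m$ along $v'\otimes\omega_m^{\otimes g}$ is $\Delta^k\phi_{F_m}^{\otimes g}$, which is nonzero by~\eqref{Edet}.

Let $\Phi$ consist of $\Gamma''$, the $r-g$ jumps $s_j$, and the following indices: the first $\ell(\sigma)$, then $n$ more before $\Gamma'$, then $n$ after $\Gamma''$ in the infinite block, and the last $\ell(\tau)$. The count made in Case 1 applies, with an extra shift by $g$ after $\Gamma''$. It shows that the $i$-th of these indices contributes $\kappa^n_i-i-r$ to $(c|_\Phi+z\mathbf 1_{\Gamma''})^+$. Lemmas~\ref{Ldet} and~\ref{Ltest} give $\Ann M\subset I$.\qed

\subsection{Proof of Proposition~\ref{Pext}}
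If $p=\infty$, put $\Xi:=0$. If $p<\infty$, let $E\in\F$ have dimension $p$. The subspace $(W/W^-)^*$ of $W^*$ meets $V$ in $E$. Choose in it a subspace $\Xi$, of at most countable dimension, with $\Xi\cap E=0$ and $\dim(E\oplus\Xi)=\hat p$. The definition of $\bb_\F$ gives $\bb\,\Xi\subset E$.

In both cases $\bar V:=V\oplus\Xi$ contains a flag $E_1\subset E_2\subset\cdots$ of $\hat p$ subspaces, with $\dim E_i=i$, which are $\bb$-stable. It begins with the finite-dimensional members of $\F$, and for $p<\infty$ it exhausts $E\oplus\Xi$. Symmetrically, choose $H\subset(V/V^-)^*$ and a flag $E'_1\subset E'_2\subset\cdots$ of $\hat q$ subspaces in $\bar W:=W\oplus H$. Extend the pairing by evaluation and by $\pr\Xi H=0$. It is nondegenerate, and $E_i\perp E'_j$ for all $i,j$.

The $E_i$ and the $E_j'^\perp$ form a chain of closed $\bb$-stable subspaces of $\bar V$. If $G\in\F$ has infinite dimension and codimension, we add $(G^\perp+H)^\perp$, where $G^\perp$ is taken in $W$. This subspace is $\bb$-stable, has infinite dimension and codimension, and lies between the two families. Lemma~\ref{Lnest}b) now gives $\bar\bb$ satisfying a).

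For b), take a finite-dimensional nondegenerate pair $(X,Y)$ in $(V,W)$, with $Y\subset W^-$ if $p<\infty$ and $X\subset V^-$ if $q<\infty$. Such pairs exist in every dimension. Let $\mathfrak c$ be the centralizer of $\s(X,Y)$ in $\bar\g$.

Let $\xi\in\Xi$ and $y\in\bar W$, and write $y=y_1+y_2$ with $y_1\in Y$, $y_2\perp X$. Then $\xi\otimes y_1\in E_i\otimes E_i^\perp\subset\bar\bb$ for some $i$, and $\xi\otimes y_2$ commutes with $\s(X,Y)$. The same argument applies to $\bar V\otimes H$. Traces can be corrected by an idempotent of $V\otimes W$ commuting with $\s(X,Y)$. We obtain $\bar\g=\mathfrak c+\g+\bar\bb$, and hence
$$\Ue(\bar\g)v=\Ue(\mathfrak c)\Ue(\g)v.$$
So an element of $\Ue(\s(X,Y))$ kills $\Ue(\bar\g)v$ if and only if it kills $\Ue(\g)v$.\qed

\section{Proof of Theorem~\ref{T3}}\label{Sall}

Clearly b) implies a).

\emph{c) implies b).} If $p\ge2$, then $\bb$ acts nontrivially on the line in $\F$. So $p\le1$, and likewise $q\le1$. In the notation of Proposition~\ref{Pext}, $\bb$ kills $E$ and maps $\Xi$ into $E$. It therefore acts by zero on every $E_i/E_{i-1}$, and similarly on every $E'_j/E'_{j-1}$. Both flags are infinite.

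For any $\mu,\nu$, Proposition~\ref{Pex} gives a $\bar\bb$-highest weight module with annihilator $I(0,0,\mu,\nu)=\Ann V^{\mu,\nu}$. Its weight is a linear combination of the eigenvalues on these quotients, so it vanishes on $\bb$. By Proposition~\ref{Pext}b), $M_\bb(0)$ has a quotient $M^{\mu,\nu}$ with annihilator $\Ann V^{\mu,\nu}$.

Let $I$ be an integrable ideal. Whenever $I$ kills $V^{\mu,\nu}$, the module $M^{\mu,\nu}$ is a quotient of $M_\bb(0)/IM_\bb(0)$. By (P1),
$$I\subset\Ann\bigl(M_\bb(0)/IM_\bb(0)\bigr)\subset\bigcap_{I\subset\Ann V^{\mu,\nu}}\Ann V^{\mu,\nu}=I.$$

\emph{a) implies c).} Theorem~\ref{T2}b) gives $\hat p=\hat q=\infty$. Suppose that $\bb$ acts nontrivially on a stable line. By symmetry we may assume that it is a line $\C e\subset V$. Then $\C e\in\F$, and $s=(0,\C e)$ is a jump. There is another jump $t$, since otherwise $\bb$ consists of nilpotent operators. Put $h:=h_s-h_t\in\bb$.

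Let $M=\Ue(\g)v$ be a $\bb$-highest weight module of weight $\lambda$ with annihilator $\Ann(\Sa^2V\oplus\Lambda^2V)$. For a large finite-dimensional n\-on\-degenerate pair $(X,Y)$, the module $\Ue(\s(X,Y))v$ is finite-dimensional, with constituents among $\C$, $X$, $\Sa^2X$, $\Lambda^2X$. Both $\Sa^2X$ and $\Lambda^2X$ occur once $(X,Y)$ is large enough. Otherwise $M$ would be killed by $\Ann\Lambda^2V$ or by $\Ann\Sa^2V$, and these two ideals are incomparable. Take $(X,Y)$ so large that also $h\in\s(X,Y)$ and $e\in X$.

Projecting $v$, we get nonzero vectors $\omega\in\Sa^2X$ and $\omega'\in\Lambda^2X$ on which $\bb\cap\s(X,Y)$ acts by $\lambda$. For $y\in Y\cap e^\perp$, the element $e\otimes y\in\bb$ is nilpotent, so it kills $\omega$. This forces $\omega\in\C e^2$, and hence $\lambda(h)=2$. But the eigenvalues of $h$ on $\Lambda^2X$ lie in $\{-1,0,1\}$. This contradiction proves c).

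Example~\ref{Ejf} with $m=\infty$ satisfies c). If $\bb$ is splitting and $\hat p=\infty$, then $p=\infty$, so $\bb$ acts nontrivially on a stable line and c) fails.\qed

\end{document}
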